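\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{theorem}

\def\calB{\mathcal{B}}
\def\calR{\mathcal{R}}
\def\ZZ{\mathbb{Z}}
\def\gotho{\mathfrak{o}}
\def\be{\mathbf{e}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\by{\mathbf{y}}

\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Slope filtrations via bounded sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

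\maketitle

\begin{abstract}
Kedlaya's slope filtration theorem asserts that a semistable Frobenius module
over the Robba ring is pure. We give a short proof, valid for every relative
Frobenius lift over every complete discretely valued field. Frobenius equips
the module with norms on a sequence of circles approaching the boundary of the
unit disc. We show that some nonzero section is bounded for these norms, and
that in the semistable case the bounded sections span a pure submodule. The
argument needs no extended Robba ring, no classification of Dieudonn\'e-Manin
type, and no descent.
\end{abstract}

\section*{Introduction}

This paper gives a direct proof of Kedlaya's slope filtration theorem, in the
full generality of \cite[Theorem~1.7.1]{kedlaya-relative}
(Theorem~\ref{T:main} below). Apart from elementary facts about Gauss norms and
linear algebra, the only result we quote without proof is Lazard's theorem that
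the Robba ring is a B\'ezout domain.

\subsection{Context}

The theorem breaks a Frobenius module over the Robba ring $\calR$ into pure
pieces. On each piece, a suitably scaled power of Frobenius acts through an
invertible matrix of series with integral coefficients. Kedlaya introduced it
to prove the $p$-adic local monodromy theorem \cite{kedlaya-local}, and
Berger's work \cite{berger-cst, berger-weak} made it a basic tool in $p$-adic
Hodge theory. Kedlaya reworked the proof in \cite{kedlaya-slope} and again in
\cite{kedlaya-relative}, where Frobenius may act on the coefficient field by
any isometric endomorphism. A detailed exposition is given in \cite{kutzim}.

The earlier proofs known to us all have two stages. The first classifies
Frobenius modules over a much larger ring, on which Frobenius is bijective; the
second descends the resulting filtration to $\calR$. In
\cite{kedlaya-relative}, the first stage uses a transfinite extension of the
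coefficient field, a Robba ring of Hahn series, Newton polygons of twisted
polynomials, and a delicate calculation with a particular kind of extension.
The second uses faithfully flat descent, with estimates in a tensor square of
the larger ring.

Hartl and Pink \cite{hartl-pink} proved a parallel classification in equal
characteristic. For absolute Frobenius, the first stage has since been recast
as the classification of vector bundles on the Fargues-Fontaine curve. This is
proved in \cite{fargues-fontaine} using periods of $p$-divisible groups or
Banach-Colmez spaces, and in \cite{fargues-scholze} using $v$-descent and
Banach-Colmez spaces. These arguments rest on substantial foundations, and one
must still descend to $\calR$ afterwards.

\subsection{About the proof}

We dispense with both stages. Let $M$ be a $\phi$-module over $\calR$, where
$\phi(t)$ is congruent to $t^q$, and suppose for now that $M$ has degree $0$.
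Fix a basis $\be$ of $M$ and a small $r>0$. On the circle $|t| = e^{-r/q^j}$,
let $\|\cdot\|_j$ be the norm for which $\phi^j(\be)$ is orthonormal. The
central assertion is that $M$, whether semistable or not, has a nonzero section
$\bv$ with $\|\bv\|_j$ bounded in $j$. We prove it in three steps.
\begin{enumerate}
\item
For any $J$, a determinant estimate gives a section for which $\|\bv\|_J$ is at
most a constant times $\|\bv\|_0$.
\item
For large $J$, the sequence $\|\bv\|_j$ then has a long stretch in which no
term is much larger than the first. Expanding $\bv$ in a basis of $\calR$ over
the image of a power of $\phi$ moves this stretch back to $j=0$.
\item
A compactness argument produces a section for which the stretch is infinite.
\end{enumerate}
If $M$ is semistable, the sections with $\limsup_j \|\bv\|_j \leq 1$ form an
\'etale lattice in a nonzero submodule, and induction on the rank finishes the
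proof.

Several ingredients are borrowed. The definitions and formal properties of
slopes in Section~\ref{sec:statement} follow \cite[\S 1]{kedlaya-relative}, and
Proposition~\ref{P:extension} is a variant of the argument of
\cite[Propositions~1.2.6 and~1.5.6]{kedlaya-relative}; we reprove what we need.
Step~1 uses the column reduction familiar from Birkhoff factorization
\cite{birkhoff}. The choice of the stretch in Step~2 is a form of Pliss's lemma
in dynamics \cite{pliss}. The expansion in that step is the one which defines
the operator $\psi$ of Dwork and Fontaine; this operator is combined with
compactness, for modules already known to be \'etale, in Colmez's construction
of $D^\sharp$ \cite{colmez}. Step~3 is a nonarchimedean Montel argument in the
style of Chevalley's lemma \cite{chevalley}. Finally, the link between
Frobenius slopes and growth at the boundary goes back to Dwork's work on
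differential equations; see \cite{chiarellotto-tsuzuki, ohkubo}. To our
knowledge, the direct construction of bounded sections, and its use to prove
the filtration theorem, are new.

\subsection{Structure of the paper}

Section~\ref{sec:statement} fixes the definitions, states the theorem, and
reduces it to three assertions. Section~\ref{sec:bounded} proves the main one,
the existence of a bounded section. Section~\ref{sec:purity} proves the other
two. A reader who knows the formalism of slopes may skim the first two
subsections for notation and then go to Subsection~\ref{subsec:main}.

\section{The filtration theorem}
\label{sec:statement}

\subsection{The Robba ring}

\begin{defn}
Let $K$ be a complete discretely valued field, of any characteristic and any
residue characteristic, with absolute value $|\cdot|$, valuation ring
$\gotho_K$, and uniformizer $\pi$. For a formal series
$f = \sum_{i \in \ZZ} c_i t^i$ over $K$ and $s \geq 0$, put
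\[
|f|_s = \sup_i \{|c_i| e^{-is}\} \in [0, +\infty].
\]
The norm of a vector or matrix is the largest norm of an entry. For $r>0$, let
$\calR^r$ be the ring of series such that $|c_i| e^{-is} \to 0$ as
$i \to \pm\infty$ for every $s \in (0,r]$. The \emph{Robba ring} is
$\calR = \bigcup_{r>0} \calR^r$. We also put
\[
\calR^{\bd} = \{f \in \calR: |f|_0 < \infty\}, \qquad
\calR^{\inte} = \{f \in \calR: |f|_0 \leq 1\}.
\]
\end{defn}

\begin{remark} \label{R:convex}
The $|\cdot|_s$ for $s \in (0,r]$ are multiplicative ultrametric norms on
$\calR^r$, and $\calR^r$ is complete for this family of norms. For a nonzero
vector $x$ over $\calR^r$, the function $s \mapsto \log |x|_s$ is convex on
$(0,r]$, being a supremum of affine functions. It is nonincreasing if $x$ has
entries in $K[t]$.
\end{remark}

\begin{lemma} \label{L:units}
Let $f \in \calR$ be nonzero.
\begin{enumerate}
\item[(a)]
If $f \in \calR^{\bd}$, then $f$ is a unit of $\calR$, and there is $k \in \ZZ$
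such that $|f|_s = |f|_0 e^{-ks}$ for all small $s>0$.
\item[(b)]
As $s \to 0^+$, we have $|f|_s \to |f|_0 \in (0,+\infty]$.
\item[(c)]
If $f$ is a unit of $\calR$, then $f \in \calR^{\bd}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f = \sum c_i t^i \in \calR^r$. In (a), since the valuation is discrete
and $c_i \to 0$ as $i \to -\infty$, there is a least $k$ with $|c_k| = |f|_0$.
Dividing by $c_k t^k$, we may assume $k=0$ and $c_0=1$. The inequality
$|c_i| e^{-is} < 1$ holds throughout $(0,r]$ for all $i>0$ and for all but
finitely many $i<0$. For the remaining $i<0$ it holds for small $s$, because
$|c_i|<1$. Thus $|f-1|_s<1$ for small $s$, and a geometric series inverts $f$.

For bounded $f$, (b) follows from (a). For unbounded $f$, it follows from the
inequalities $\liminf_{s \to 0^+} |f|_s \geq |c_i|$. For (c), let $s \to 0^+$
in $|f|_s |f^{-1}|_s = 1$.
\end{proof}

It follows that $\calR^{\bd}$ is a field, that $|f|_0 = |\pi|^{w(f)}$ defines a
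discrete valuation $w$ on it, and that $\calR^{\inte}$ is the valuation ring.

\begin{theorem}[Lazard \cite{lazard}] \label{T:lazard}
Every finitely generated ideal of the domain $\calR$ is principal.
\end{theorem}

Consequently, a finitely generated torsion-free $\calR$-module is free: embed
it in some $\calR^n$, split off its image under a coordinate projection, and
induct on $n$.

\subsection{Frobenius lifts}

\begin{defn} \label{D:frobenius}
Fix an integer $q>1$, an isometric field endomorphism $\phi_K$ of $K$ (not
necessarily surjective), and $u \in \calR^{\inte}$ with $|u-t^q|_0<1$. The
associated \emph{relative Frobenius lift} is the endomorphism $\phi$ of $\calR$
given by the first formula below; we compare it with the second.
\[
\phi\Big(\sum c_i t^i\Big) = \sum \phi_K(c_i) u^i, \qquad
\sigma\Big(\sum c_i t^i\Big) = \sum \phi_K(c_i) t^{qi}.
\]
By Lemma~\ref{L:units}(b), we may fix $r_\phi>0$ and $\delta \in (0,1)$ such
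that $u \in \calR^{r_\phi}$ and $|u/t^q-1|_s \leq \delta$ for
$s \in (0,r_\phi]$.
\end{defn}

\begin{lemma} \label{L:frobenius}
Let $0<s \leq r \leq r_\phi$, $f \in \calR^r$, and $h \geq 0$. Then
$\phi^h(f) \in \calR^{r/q^h}$, and
\[
|\phi^h(f) - \sigma^h(f)|_{s/q^h} \leq \delta |f|_s, \qquad
|\phi^h(f)|_{s/q^h} = |f|_s.
\]
In particular, $\phi$ is injective and preserves $|\cdot|_0$ and $w$.
\end{lemma}
\begin{proof}
Since $|\sigma^h(f)|_{s/q^h} = |f|_s$, the inequality implies the equality. The
case $h=1$ holds because $|(u/t^q)^i-1|_{s/q} \leq \delta$ for all $i \in \ZZ$.
The general case follows by induction from
$\phi^{h+1} - \sigma^{h+1} = (\phi-\sigma)\phi^h + \sigma(\phi^h-\sigma^h)$.
\end{proof}

\subsection{$\phi$-modules, slopes, and purity}

\begin{defn}
A \emph{$\phi$-module} is a finite free $\calR$-module $M$ with a
$\phi$-semilinear map $\phi: M \to M$ which carries a basis to a basis. We call
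its elements \emph{sections}. Writing a basis as a row
$\be = (\be_1,\dots,\be_n)$, we have $\phi(\be) = \be A$ with
$A \in \GL_n(\calR)$; the matrix for the basis $\be U$ is $U^{-1}A\phi(U)$. The
\emph{degree} $\deg(M) = w(\det A)$ is therefore independent of the basis. For
$M \neq 0$, the \emph{slope} is $\mu(M) = \deg(M)/\rank(M)$.

A \emph{$\phi$-submodule} is a $\phi$-stable submodule which is itself a
$\phi$-module. A submodule $N$ is \emph{saturated} if $M/N$ is torsion-free.
The \emph{saturation} of $N$ is the preimage in $M$ of the torsion of $M/N$; it
is $\phi$-stable if $N$ is.
\end{defn}

\begin{lemma} \label{L:saturated}
Let $N$ be a saturated $\phi$-stable submodule of a $\phi$-module $M$. Then $N$
and $M/N$ are $\phi$-modules, and $\deg(M) = \deg(N) + \deg(M/N)$. The preimage
in $M$ of a $\phi$-submodule of $M/N$ is a $\phi$-submodule.
\end{lemma}
\begin{proof}
By Theorem~\ref{T:lazard}, $M/N$ is free. Hence $N$ is a direct summand, so it
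is finitely generated and free. All claims now follow by taking determinants of
block triangular matrices.
\end{proof}

\begin{defn}
Let $M$ be a nonzero $\phi$-module, and write $\mu(M) = c/d$ in lowest terms
with $d>0$. We call $M$ \emph{semistable} if $\mu(N) \geq \mu(M)$ for every
nonzero $\phi$-submodule $N$. We call $M$ \emph{pure} if $\pi^{-c}\phi^d$ acts
on some basis through a matrix in $\GL_n(\calR^{\inte})$, and \emph{\'etale} if
it is pure of slope $0$.
\end{defn}

\begin{remark}
These are the notions called module-semistable, pure, and \'etale in
\cite{kedlaya-relative}. There the factor $\pi^{-c}$ is expressed as a twist by
a $\phi^d$-module of rank $1$ and degree $-c$.
\end{remark}

\begin{prop} \label{P:pure semistable}
A pure $\phi$-module is semistable.
\end{prop}
\begin{proof}
Let $M$ be pure of slope $c/d$, with a basis as in the definition, and let $N$
be a $\phi$-submodule of rank $m>0$. Let $x \neq 0$ be the coordinate vector of
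a generator of $\wedge^m N \subseteq \wedge^m M$. Applying the $m$-th exterior
power of $\pi^{-c}\phi^d$ gives $B\phi^d(x) = \lambda x$, where $|B|_0 \leq 1$
and $\lambda$ is a unit with $w(\lambda) = d\deg(N) - cm$.

If $\mu(N)<c/d$, then $|\lambda|_0>1$. By Lemmas~\ref{L:units}(b)
and~\ref{L:frobenius}, there is then $\theta<1$ such that
$|x|_s \leq \theta |x|_{q^d s}$ for all small $s$. Iterating gives $|x|_0=0$, a
contradiction.
\end{proof}

\begin{cor} \label{C:same rank}
If $N \subseteq M$ are $\phi$-modules of equal rank, then
$\deg(N) \geq \deg(M)$.
\end{cor}
\begin{proof}
The top exterior power of $M$ has rank $1$, so it is pure and hence semistable.
\end{proof}

\subsection{Harder-Narasimhan filtrations}

\begin{prop} \label{P:HN}
A $\phi$-module $M$ has exactly one filtration
$0 = M_0 \subset \cdots \subset M_l = M$ by saturated $\phi$-submodules whose
successive quotients are semistable with strictly increasing slopes.
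\end{prop}
\begin{proof}
We may assume $M \neq 0$. Given any filtration $(M_i)$ by saturated
$\phi$-submodules and any $\phi$-submodule $N$, put
$N_i = (N \cap M_i)/(N \cap M_{i-1})$. By Lemma~\ref{L:saturated}, $N_i$ is a
$\phi$-submodule of $M_i/M_{i-1}$, and
\begin{equation} \label{eq:degree sum}
\deg(N) = \sum_i \deg(N_i).
\end{equation}
For a filtration of maximal length, each nonzero $N_i$ has full rank, since
otherwise its saturation would refine the filtration. So by
Corollary~\ref{C:same rank}, $\deg(N)$ is bounded below independently of $N$.
Hence the nonzero $\phi$-submodules of $M$ have a least slope.

For existence, choose $M_1$ of this least slope, with rank as large as
possible. It is semistable, and by Corollary~\ref{C:same rank} we may take it
to be saturated. Every nonzero $\phi$-submodule of $M/M_1$ has slope greater
than $\mu(M_1)$, as otherwise its preimage would contradict the choice of
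$M_1$. Now apply induction on the rank to $M/M_1$.

For uniqueness, take any filtration as in the statement. By
\eqref{eq:degree sum}, every nonzero $N$ has $\mu(N) \geq \mu(M_1)$, with
equality only if $N \subseteq M_1$. Thus $M_1$ is the largest $\phi$-submodule
of least slope, and we again conclude by induction.
\end{proof}

\subsection{The slope filtration theorem}
\label{subsec:main}

\begin{theorem}[Kedlaya] \label{T:main}
For any relative Frobenius lift $\phi$, a semistable $\phi$-module over $\calR$
is pure. Consequently, each $\phi$-module $M$ over $\calR$ has exactly one
filtration $0 = M_0 \subset \cdots \subset M_l = M$ by saturated
$\phi$-submodules such that the $M_i/M_{i-1}$ are pure and
$\mu(M_1/M_0) < \cdots < \mu(M_l/M_{l-1})$.
\end{theorem}
\begin{proof}
We will define bounded sections in Definition~\ref{D:norms}, and prove the
following without using the present theorem.
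\begin{itemize}
\item
A nonzero $\phi$-module has a nonzero bounded section
(Theorem~\ref{T:bounded}).
\item
If $M$ is semistable, its bounded sections span a saturated $\phi$-submodule
which is pure of slope $\mu(M)$ (Proposition~\ref{P:span}).
\item
An extension of two pure $\phi$-modules of the same slope is pure
(Proposition~\ref{P:extension}).
\end{itemize}
Let $M$ be semistable. The first two assertions give a nonzero saturated pure
$\phi$-submodule $N$ of slope $\mu(M)$. If $N \neq M$, then $M/N$ is semistable
of slope $\mu(M)$ by Lemma~\ref{L:saturated}, and hence pure by induction on
the rank. The third assertion shows that $M$ is pure. The claim about
filtrations now follows from Propositions~\ref{P:pure semistable}
and~\ref{P:HN}.
\end{proof}

\section{Construction of a bounded section}
\label{sec:bounded}

Subsection~\ref{subsec:overview} defines bounded sections and derives their
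existence from two estimates. The remaining subsections prove these estimates.
Semistability plays no role in this section.

\subsection{Overview}
\label{subsec:overview}

\begin{notation} \label{N:setup}
Let $M$ be a $\phi$-module of rank $n>0$, and put $\rho = |\pi|^{\mu(M)}$. Fix
a basis $\be$ and write $\phi(\be) = \be A$. Choose $r \in (0,r_\phi]$ such
that $A \in \GL_n(\calR^r)$ and $r/\log|\pi|$ is irrational. For $j \geq 0$,
put
\[
r_j = r/q^j, \qquad
A_j = A\,\phi(A) \cdots \phi^{j-1}(A) \in \GL_n(\calR^{r_j}).
\]
Let $M^{(j)}$ be the $\calR^{r_j}$-span of $\be$. These modules increase with
$j$, their union is $M$, and $\phi^j(\be) = \be A_j$ is a basis of $M^{(j)}$.
Constants may depend on these choices.

Since $\sum_j r_j<\infty$, Lemma~\ref{L:units}(a) shows that for a unit
$\lambda$ of $\calR$ lying in $\calR^{r_h}$,
\begin{equation} \label{eq:product}
\prod_{j>h} \frac{|\lambda|_{r_j}}{|\lambda|_0}
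\quad \text{converges to a positive real number.}
\end{equation}
\end{notation}

\begin{defn} \label{D:norms}
For $\bv \in M^{(j)}$, write $\bv = \phi^j(\be)x$ with $x$ a column vector over
$\calR^{r_j}$, and put
\[
\|\bv\|_j = \rho^j |x|_{r_j}.
\]
For $f \in \calR^{r_j}$, multiplicativity and Lemma~\ref{L:frobenius} give
\begin{equation} \label{eq:equivariance}
\|f\bv\|_j = |f|_{r_j} \|\bv\|_j, \qquad \|\phi(\bv)\|_{j+1} = \rho \|\bv\|_j.
\end{equation}
For $\bv \in M$, put $\|\bv\|_\infty = \limsup_{j \to \infty} \|\bv\|_j$. We
call $\bv$ \emph{bounded} if $\|\bv\|_\infty<\infty$.
\end{defn}

\begin{example}
If $n=1$, then $\|\be_1\|_j = \prod_{l=1}^j |A|_0/|A|_{r_l}$ has a positive
limit by \eqref{eq:product}. The bounded sections are then exactly the elements
of $\calR^{\bd}\be_1$.
\end{example}

\begin{remark}
Bases which are $l$ steps apart can be compared uniformly. If
$\bv = \phi^h(\be)x$ with $x$ over $\calR^{r_{h+l}}$, then the identity
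$\phi^{h+l}(\be) = \phi^h(\be)\phi^h(A_l)$ gives
\begin{equation} \label{eq:coordinates}
\|\bv\|_{h+l} = \rho^{h+l} |\phi^h(A_l^{-1})x|_{r_{h+l}}.
\end{equation}
Put $C_l = \max\{\rho^l |A_l^{-1}|_{r_l}, \rho^{-l}|A_l|_{r_l}\} \geq 1$, which
does not depend on $h$. By Lemma~\ref{L:frobenius},
\begin{equation} \label{eq:compare}
C_l^{-1} \rho^h |x|_{r_{h+l}} \leq \|\bv\|_{h+l} \leq C_l\, \rho^h |x|_{r_{h+l}}.
\end{equation}
\end{remark}

The first estimate controls a section on one distant circle.

\begin{prop} \label{P:one circle}
There is a constant $\kappa \geq 1$ with the following property. For every
$J \geq 1$, there is a nonzero $\bv \in M^{(0)}$ such that the numbers
$a_j = \log\|\bv\|_j$ satisfy
\[
a_J \leq a_0 + \kappa, \qquad a_j \leq a_{j+1} + \kappa \quad (j \geq 0).
\]
\end{prop}
\begin{proof}
See Subsection~\ref{subsec:reduction}.
\end{proof}

The second, deduced from the first, controls a section on any finite number of
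circles at once.

\begin{prop} \label{P:many circles}
There is a constant $C \geq 1$ with the following property. For every
$m \geq 1$, there is a nonzero $\bv \in M^{(0)}$ such that
$\|\bv\|_l \leq C\|\bv\|_1$ for $l = 0,\dots,m$.
\end{prop}
\begin{proof}
See Subsection~\ref{subsec:shift}.
\end{proof}

The reference circle $l=1$ has controlled circles on both sides of it. This is
what keeps the limit in the next proof from vanishing.

\begin{theorem} \label{T:bounded}
The $\phi$-module $M$ has a nonzero bounded section.
\end{theorem}
\begin{proof}
Put $\epsilon = |\pi|/C<1$. For $m,h \geq 1$, define decreasing sequences of
$\gotho_K$-modules
\begin{align*}
L_m &= \{\bv \in M^{(0)}: \|\bv\|_l \leq 1 \text{ for } 0 \leq l \leq m\}, \\
U_h &= \{\bv \in M^{(0)}: \|\bv\|_l \leq \epsilon^h \text{ for } 1 \leq l \leq h\}.
\end{align*}
Scale the section in Proposition~\ref{P:many circles} by a power of $\pi$ so
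that $|\pi| < C\|\bv\|_1 \leq 1$. This shows that $L_m \not\subseteq U_1$ for
every $m$.

We claim that $L_{h+1}/(L_{h+1} \cap U_h)$ has finite length. Let
$\bv = \be \sum_i x_i t^i \in L_{h+1}$, with $x_i \in K^n$. By
\eqref{eq:compare}, we have $|x_i| \leq e^{ir_0}$ and
$|x_i| \leq C_{h+1} e^{ir_{h+1}}$. So for $1 \leq l \leq h$,
\[
|x_i t^i|_{r_l} \leq \min\{e^{i(r_0-r_l)},\ C_{h+1} e^{-i(r_l-r_{h+1})}\}.
\]
The right side is independent of $\bv$ and tends to $0$ as $i \to \pm\infty$.
By \eqref{eq:compare} again, there are $I \geq 0$ and $\eta \in (0,1)$ such
that a section $\bv \in L_{h+1}$ lies in $U_h$ as soon as $|x_i| \leq \eta$ for
all $|i| \leq I$. Hence $L_{h+1}/(L_{h+1} \cap U_h)$ is a subquotient of a
finite direct sum of copies of
\[
\{c \in K: |c| \leq e^{Ir}\} \big/ \{c \in K: |c| \leq \eta\}.
\]
This has finite length because $K$ is discretely valued, proving the claim.

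For fixed $h$, the decreasing sequence $L_m+U_h$ is therefore eventually
constant; call its final value $W_h$. Then $W_h = W_{h+1}+U_h$ and
$W_1 \not\subseteq U_1$. Choose $\bv_1 \in W_1 \setminus U_1$, and then
successively $\bv_{h+1} \in W_{h+1}$ with $\bv_{h+1}-\bv_h \in U_h$.

By \eqref{eq:compare}, the coordinates of the $\bv_h$ in the basis $\be$ are
Cauchy for each $|\cdot|_{r_l}$ with $l \geq 1$. By convexity, they are Cauchy
for each $|\cdot|_s$ with $s \in (0,r_1]$. So the $\bv_h$ converge to some
$\bv \in M^{(1)}$. Since $\bv_h \in L_h+U_h$, we have $\|\bv\|_l \leq 1$ for
all $l \geq 1$. Since $\|\bv-\bv_1\|_1 \leq \epsilon < \|\bv_1\|_1$, we have
$\bv \neq 0$.
\end{proof}

\begin{remark}
The finite length claim uses that a bounded interval contains only finitely
many exponents of $t$. This feature of $\calR$ is lost on passing to a ring of
series with rational exponents.
\end{remark}

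\subsection{Column reduction}
\label{subsec:reduction}

Proposition~\ref{P:one circle} rests on the following piece of linear algebra,
which does not involve $\phi$.

\begin{lemma} \label{L:reduction}
Let $s>0$ be such that $s/\log|\pi|$ is irrational, and let
$P \in \GL_n(\calR^s)$. Then there is $X \in \SL_n(K[t])$ whose columns
$x_1,\dots,x_n$ satisfy $\prod_i |Px_i|_s \leq |\det P|_s$.
\end{lemma}
\begin{proof}
Consider the following condition on a matrix $X$ with columns $x_i$:
\begin{equation} \label{eq:hadamard}
\prod_i |Px_i|_s \leq |\det P|_s\, |\det X|_s.
\end{equation}
Let $H \supseteq \calR^s$ be the completion of $K[t,t^{-1}]$ for $|\cdot|_s$.
By irrationality, the nonzero terms of a series in $H$ have distinct norms.
Thus a nonzero series has a single dominant term and is invertible, so $H$ is a
valued field.

Apply Gaussian elimination to the rows of $P$, always choosing a pivot of
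largest norm among the available entries of the current column. This gives a
matrix $Q$, invertible over the valuation ring of $H$, such that $QP$ is upper
triangular. Hence $QPX$ is diagonal for some unipotent upper triangular $X$
over $H$. As $Q$ preserves norms and $|\det Q|_s=1$, this $X$ satisfies
\eqref{eq:hadamard}.

Replace the entries of $X$ above the diagonal by Laurent polynomials close
enough to them that the $|Px_i|_s$ do not change. Then multiply $X$ by a large
power of $t$, which scales both sides of \eqref{eq:hadamard} equally. We obtain
a matrix $X$ over $K[t]$ which satisfies \eqref{eq:hadamard} and has
$\det X = t^k$ for some $k \geq 0$.

Suppose $k>0$. Then there is a nontrivial relation $\sum_i c_i x_i(0) = 0$ with
$c_i \in K$. Choose $j$ maximizing $|c_j Px_j|_s$, and scale the relation so
that $c_j=1$. Replace $x_j$ by the polynomial vector $t^{-1}\sum_i c_i x_i$.
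This divides $\det X$ by $t$, so it multiplies the right side of
\eqref{eq:hadamard} by $e^s$. It multiplies the left side by at most $e^s$.
Thus \eqref{eq:hadamard} persists while $k$ drops by $1$, and after $k$ steps
we are done.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:one circle}]
Apply Lemma~\ref{L:reduction} with $s=r_J$ and $P=A_J^{-1}$, and put
$\bv_i = \be x_i$. Since $|\det A|_0 = \rho^n$, Lemma~\ref{L:frobenius} gives
\[
\prod_{i=1}^n \|\bv_i\|_J \leq \frac{\rho^{nJ}}{|\det A_J|_{r_J}}
= \prod_{l=1}^J \frac{|\det A|_0}{|\det A|_{r_l}}.
\]
By \eqref{eq:product}, this is at most a constant $\Delta$ independent of $J$.
On the other hand, $\prod_i \|\bv_i\|_0 \geq |\det X|_r = 1$. So one of the
$\bv_i$, which we call $\bv$, satisfies $a_J \leq a_0 + n^{-1}\log\Delta$.

It remains to bound $a_j-a_{j+1}$. The coordinates of $\bv$ in the basis $\be$
are polynomials, so Remark~\ref{R:convex} and \eqref{eq:compare} give
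$a_0-a_1 \leq \log C_1$. For $h \geq 0$, write $\bv = \phi^h(\be)x$ and
$g(s) = \log(\rho^h|x|_s)$. Since $g$ is convex on $(0,r_h]$,
\[
g(r_{h+1}) - g(r_{h+2}) \leq q^{-1}\big(g(r_h) - g(r_{h+1})\big).
\]
We have $a_h = g(r_h)$, and $|a_{h+l} - g(r_{h+l})| \leq \log C_l$ by
\eqref{eq:compare}. Therefore
\[
a_{h+1} - a_{h+2} \leq q^{-1}(a_h - a_{h+1}) + \log(C_1^2 C_2).
\]
As $q \geq 2$, induction gives $a_j-a_{j+1} \leq 2\log(C_1^2C_2)$ for all $j$.
So we may take $\kappa = \max\{1,\ n^{-1}\log\Delta,\ 2\log(C_1^2C_2)\}$.
\end{proof}

\subsection{Shifting back by Frobenius}
\label{subsec:shift}

By \eqref{eq:equivariance}, applying $\phi$ shifts the sequence $\|\bv\|_j$ to
the right, up to the factor $\rho$. We need a shift to the left. Although
$\phi$ is not invertible, taking coordinates over its image serves the same
purpose.

\begin{defn}
A family $(f_\beta)$ in $\calR^{r'}$ is \emph{null} if for each $s \in (0,r']$
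and $\eta>0$, only finitely many $\beta$ satisfy $|f_\beta|_s>\eta$.
\end{defn}

\begin{lemma} \label{L:expansion}
For each $h \geq 0$, there is a set $\calB$ of monomials $bt^i$, with $|b|=1$
and $0 \leq i<q^h$, such that the following hold for all $r' \in (0,r_\phi]$.
\begin{enumerate}
\item[(a)]
For a null family $(f_\beta)_{\beta \in \calB}$ in $\calR^{r'}$, the sum
$f = \sum_\beta \beta\,\phi^h(f_\beta)$ converges in $\calR^{r'/q^h}$, and
\[
|f|_{s/q^h} = \max_\beta \{|\beta|_{s/q^h} |f_\beta|_s\} \qquad (0<s \leq r').
\]
\item[(b)]
Every $f \in \calR^{r'/q^h}$ is such a sum.
\end{enumerate}
\end{lemma}
\begin{proof}
The subfield $K' = \phi_K^h(K)$ is complete and contains a uniformizer of $K$.
Let $B \subset \gotho_K$ lift a basis of the residue field of $K$ over that of
$K'$. For $c_b \in K$ tending to $0$, reduction modulo this uniformizer shows
that
\[
\Big|\sum_{b \in B} b\,\phi_K^h(c_b)\Big| = \max_b \{|c_b|\},
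\]
and successive approximation shows that every element of $K$ is such a sum. Put
$\calB = \{bt^i: b \in B,\ 0 \leq i<q^h\}$.

We first prove the lemma with $\sigma$ in place of $\phi$. If
$f_{bt^i} = \sum_l c_{b,i,l}t^l$, then the coefficient of $t^{i+q^h l}$ in
$\sum_\beta \beta\,\sigma^h(f_\beta)$ is $\sum_b b\,\phi_K^h(c_{b,i,l})$. This
gives (a). For (b), define the $c_{b,i,l}$ by expanding the coefficients of
$f$. Given $s \in (0,r']$ and $\eta>0$, the convergence of $f$ shows that
$|c_{b,i,l}|e^{-ls}>\eta$ is possible for only finitely many pairs $(i,l)$, and
for each pair it holds for only finitely many $b$. So the $f_\beta$ lie in
$\calR^{r'}$ and form a null family.

By Lemma~\ref{L:frobenius}, replacing $\sigma^h$ by $\phi^h$ changes the sum by
an element whose norm $|\cdot|_{s/q^h}$ is at most $\delta$ times the maximum
in (a). This proves (a) for $\phi$. For (b), put $f^{(0)}=f$, and recursively
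write
\[
f^{(\nu)} = \sum_\beta \beta\,\sigma^h(f^{(\nu)}_\beta), \qquad
f^{(\nu+1)} = f^{(\nu)} - \sum_\beta \beta\,\phi^h(f^{(\nu)}_\beta).
\]
Then $|f^{(\nu)}|_{s/q^h} \leq \delta^\nu |f|_{s/q^h}$, and so
$|f^{(\nu)}_\beta|_s \leq e^s\delta^\nu |f|_{s/q^h}$ for all $\beta$. The sums
$f_\beta = \sum_\nu f_\beta^{(\nu)}$ form the required null family.
\end{proof}

\begin{cor} \label{C:shift}
For $h \geq 0$ and $\bv \in M^{(h)}$, there is $\bw \in M^{(0)}$ such that
\[
\rho^h\|\bw\|_1 \geq \|\bv\|_{h+1}, \qquad
\rho^h\|\bw\|_l \leq e^r\|\bv\|_{h+l} \quad (l \geq 0).
\]
\end{cor}
\begin{proof}
Write $\bv = \phi^h(\be)x$. Use Lemma~\ref{L:expansion}(b) with $r'=r$ to
expand $x = \sum_\beta \beta\,\phi^h(x_\beta)$, and put
$\bv_\beta = \be x_\beta \in M^{(0)}$. For each $l \geq 0$, the vectors
$A_l^{-1}x_\beta$ form a null family over $\calR^{r_l}$, and
\[
\phi^h(A_l^{-1})x = \sum_\beta \beta\,\phi^h(A_l^{-1}x_\beta).
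\]
By \eqref{eq:coordinates} and Lemma~\ref{L:expansion}(a) with $s=r'=r_l$,
\[
\|\bv\|_{h+l} = \rho^h \max_\beta \{|\beta|_{r_{h+l}} \|\bv_\beta\|_l\}.
\]
Each $\beta$ has degree less than $q^h$, so
$e^{-r} \leq |\beta|_{r_{h+l}} \leq 1$. Take $\bw = \bv_\beta$ for a $\beta$
attaining the maximum when $l=1$.
\end{proof}

The loss $e^r$ in this corollary does not depend on $h$. We are thus free to
look for a good stretch of the sequence $\|\bv\|_j$ arbitrarily far out.

\begin{proof}[Proof of Proposition~\ref{P:many circles}]
Given $m$, choose an integer $J>m+m(m+1)\kappa$, and take $\bv$ and $(a_j)$
from Proposition~\ref{P:one circle}. Choose $j \in \{1,\dots,J\}$ maximizing
$a_j-j/m$. We have $a_j \leq a_J+(J-j)\kappa$ and
$a_1 \geq a_0-\kappa \geq a_J-2\kappa$. Hence
\[
(j-1)/m \leq a_j-a_1 \leq (J-j+2)\kappa.
\]
If $J-j \leq m-1$, this gives $J-m \leq j-1 \leq m(m+1)\kappa$, contrary to the
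choice of $J$. So $j+m \leq J$.

By maximality, $a_i \leq a_j+1$ for $j \leq i \leq j+m$. We also have
$a_{j-1} \leq a_j+\kappa$. With $h=j-1$, it follows that
\[
\|\bv\|_{h+l} \leq e^\kappa \|\bv\|_{h+1} \qquad (l=0,\dots,m).
\]
The section $\bw$ of Corollary~\ref{C:shift} is then nonzero and satisfies
$\|\bw\|_l \leq e^{r+\kappa}\|\bw\|_1$ for $l=0,\dots,m$. So we may take
$C=e^{r+\kappa}$.
\end{proof}

\section{From bounded sections to purity}
\label{sec:purity}

We now prove the two remaining assertions used for Theorem~\ref{T:main}.

\subsection{The span of the bounded sections}

We keep Notation~\ref{N:setup} and the norms of Definition~\ref{D:norms}.

\begin{prop} \label{P:span}
If $M$ is semistable, then its bounded sections span a nonzero saturated
$\phi$-submodule which is pure of slope $\mu(M)$.
\end{prop}
\begin{proof}
Let $V$ be the set of bounded sections; it is nonzero by
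Theorem~\ref{T:bounded}. By \eqref{eq:equivariance} and Lemma~\ref{L:units}(b),
$V$ is a $\phi$-stable vector space over $\calR^{\bd}$, and
\begin{equation} \label{eq:limit norm}
\|f\bv\|_\infty = |f|_0\|\bv\|_\infty, \qquad
\|\phi(\bv)\|_\infty = \rho\|\bv\|_\infty
\qquad (f \in \calR^{\bd},\ \bv \in V).
\end{equation}
Let $N$ be the saturation of the $\calR$-span of $V$. By
Lemma~\ref{L:saturated}, it is a $\phi$-submodule, of some rank $m>0$. Choose
$\bv_1,\dots,\bv_m \in V$ linearly independent over $\calR$. Let $\by$ generate
$\wedge^m N$, and write $\phi(\by) = \lambda\by$.

Define $\|\cdot\|_j$ on $\wedge^m M^{(j)}$ as in Definition~\ref{D:norms},
using the basis induced by $\phi^j(\be)$ and the factor $\rho^{mj}$. Then
\eqref{eq:equivariance} holds with $\rho^m$ in place of $\rho$, so
$|\lambda|_{r_{j+1}}\|\by\|_{j+1} = \rho^m\|\by\|_j$ for large $j$. By
\eqref{eq:product}, there is a real number $\gamma>0$ such that
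\[
\theta^{-j}\|\by\|_j \to \gamma, \qquad \text{where} \quad
\theta = \rho^m/|\lambda|_0 = |\pi|^{m(\mu(M)-\mu(N))}.
\]
Semistability gives $\theta \geq 1$.

For any $\bw_1,\dots,\bw_m \in V$, write
$\bw_1 \wedge \cdots \wedge \bw_m = f\by$ with $f \in \calR$. Expanding the
minors gives, for large $j$,
\begin{equation} \label{eq:wedge}
|f|_{r_j}\|\by\|_j \leq \|\bw_1\|_j \cdots \|\bw_m\|_j.
\end{equation}
Take first $\bw_i=\bv_i$, and call the resulting nonzero coefficient $f_0$. The
right side of \eqref{eq:wedge} is bounded, while
$|f_0|_{r_j} \to |f_0|_0 \in (0,+\infty]$. This forces $\theta=1$ and
$|f_0|_0<\infty$. Thus $\mu(N)=\mu(M)$, and $f_0$ is a unit. The latter means
that $\bv_1,\dots,\bv_m$ is a basis of $N$, so $V$ spans $N$.

Next let $\bv = \sum_i g_i\bv_i$ be any element of $V$, with $g_i \in \calR$.
Replacing $\bv_i$ by $\bv$ in $\bv_1 \wedge \cdots \wedge \bv_m$ gives
$g_if_0\by$. Letting $j \to \infty$ in \eqref{eq:wedge}, we find
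\[
\gamma\,|f_0|_0\,|g_i|_0 \leq \|\bv\|_\infty \prod_{l \neq i}\|\bv_l\|_\infty.
\]
Put $\Lambda = \{\bv \in V: \|\bv\|_\infty \leq 1\}$ and
$\Lambda_0 = \bigoplus_i \calR^{\inte}\bv_i$. The last inequality and
\eqref{eq:limit norm} show that $\Lambda$ is an $\calR^{\inte}$-module with
$\pi^k\Lambda_0 \subseteq \Lambda \subseteq \pi^{-k}\Lambda_0$ for some $k$.
Since $\calR^{\inte}$ is a discrete valuation ring, $\Lambda$ is free, and any
basis of $\Lambda$ is a basis of $N$ over $\calR$.

Write $\mu(M)=c/d$ in lowest terms. Since $\rho^d=|\pi|^c$, the map
$\pi^{-c}\phi^d$ carries $\Lambda$ into itself by \eqref{eq:limit norm}. Its
matrix on a basis of $\Lambda$ has entries in $\calR^{\inte}$, and its
determinant has valuation $d\deg(N)-cm=0$. Hence $N$ is pure.
\end{proof}

\subsection{Extensions of pure $\phi$-modules}

\begin{prop} \label{P:extension}
Let $N$ be a saturated $\phi$-submodule of a $\phi$-module $M$. If $N$ and
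$M/N$ are pure of the same slope, then $M$ is pure.
\end{prop}
\begin{proof}
Write the common slope, which is also $\mu(M)$, as $c/d$ in lowest terms.
Choose a basis of $M$ on which $\pi^{-c}\phi^d$ has matrix
$\left(\begin{smallmatrix} A & B \\ 0 & D \end{smallmatrix}\right)$, with $A$
and $D$ invertible over $\calR^{\inte}$. Changing basis by
$\left(\begin{smallmatrix} 1 & X \\ 0 & 1 \end{smallmatrix}\right)$ keeps $A$
and $D$, and replaces $B$ by
\[
B' = B + A\phi^d(X) - XD.
\]
It suffices to find $X$ for which $B'$ has entries in $\calR^{\bd}$. Indeed,
multiplying the second block of basis vectors by $\pi^l$ then replaces $B'$ by
$\phi^d(\pi)^l B'$ and $D$ by $(\phi^d(\pi)/\pi)^l D$. For large $l$, the whole
matrix becomes invertible over $\calR^{\inte}$.

By Lemma~\ref{L:units}(a), there are $r' \in (0,r_\phi/q^d]$ and an integer
$k \geq 1$ such that $A$, $B$, $D^{-1}$ have entries in $\calR^{r'}$ and
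$|A|_s|D^{-1}|_s \leq e^{(k-1)s}$ for $s \in (0,r']$. Let $\tau$ be the
operation which deletes from a series all terms of degree less than $k$. An
element of $\calR$ killed by $\tau$ lies in $\calR^{\bd}$, and one fixed by
$\tau$ converges on the whole open unit disc.

For a matrix $Y$ of the same size as $B$ with $\tau(Y)=Y$, put
$T(Y) = \tau(A\phi^d(Y)D^{-1})$. For $s \in (0,r']$, we have
\[
|\phi^d(Y)|_s = |Y|_{q^d s} \leq e^{-ks}|Y|_s,
\qquad \text{and so} \qquad |T(Y)|_s \leq e^{-s}|Y|_s.
\]
Hence $X = \sum_{j \geq 0} T^j(\tau(BD^{-1}))$ converges over $\calR^{r'}$. It
satisfies $\tau(X)=X$ and $X = \tau(BD^{-1})+T(X)$. Therefore
$\tau(B'D^{-1})=0$, and $B'$ has entries in $\calR^{\bd}$.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\end{document}
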